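\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\oR}{\overline{R}}
\newcommand{\QED}{\hfill Q.E.D.}
\title{A Short Construction of Weak Killing Spinors\\ on Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kim and Friedrich that a simply connected Sasakian spin manifold with a certain $\eta$-Einstein metric carries a weak Killing spinor (WK-spinor), and hence a solution of the Einstein-Dirac equation. The spinor is a parallel section of a line bundle. The curvature of a metric connection in a line bundle of spinors is determined by its Clifford contraction, and the Riemann tensor enters this contraction only through the Ricci tensor. So no curvature identity of Sasakian or K\"ahler geometry is needed. The argument gives quasi-Killing spinors for all values of the $\eta$-Einstein constant, together with the converse statement.
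\end{abstract}

{\small {\it Subj. Class.:} Differential Geometry.}

{\small \tableofcontents}

\setcounter{section}{-1}

\section{Introduction}

Let $(M^n,g)$ be a Riemannian spin manifold with Dirac operator $D$, scalar curvature $S$ and Einstein tensor $G=\Ric-\frac12 Sg$. The Einstein-Dirac equation for a spinor field $\psi$ is the system
\[
D\psi=\lambda\psi,\qquad G=\pm\frac14\,T_\psi ,
\]
where $\lambda\in\mathbb R$ and $T_\psi(X,Y)=(X\cdot\nabla_Y\psi+Y\cdot\nabla_X\psi,\psi)$. Kim and Friedrich \cite{KF} obtained solutions from a first order equation, whose non-trivial solutions they called WK-spinors. If $S$ is a non-zero constant, which is the only case occurring here, the equation for a WK-spinor with WK-number $\lambda$ reads
\begin{equation}\label{WK}
\nabla_X\psi=\frac{2\lambda}{(n-2)S}\,\Ric(X)\cdot\psi-\frac{\lambda}{n-2}\,X\cdot\psi
=\frac{2\lambda}{(n-2)S}\,G(X)\cdot\psi .
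\end{equation}
Their main theorem \cite[Theorem 6.6]{KF} provides a WK-spinor that is not a Killing spinor whenever $M^{2m+1}$, $m\ge2$, is a simply connected Sasakian spin manifold with
\begin{equation}\label{hyp}
\Ric=\frac{2-m}{m-1}\,g+\frac{2m^2-m-2}{m-1}\,\eta\otimes\eta .
\end{equation}
We reprove this result under the same hypotheses (Theorem 2.2). In particular, $M$ need not be compact or complete.

The literature offers three approaches. The proof in \cite{KF} extends the construction of Killing spinors by Friedrich/Kath (see \cite{FK1}, \cite{FK2}). It splits the spinor bundle under the fundamental 2-form and shows, component by component, that a modified connection is flat in an extreme summand. This requires the special symmetries of the Sasakian curvature tensor and matrix coefficients of the spin representation (Lemmas 6.1--6.3 and 6.8 there). Secondly, one can deform the metric into a Sasakian-Einstein metric (see \cite{Ta}, \cite{BGM}), find Killing spinors for it, for instance on B\"ar's cone \cite{Ba}, and follow the spin connection back through the deformation \cite[Theorem 6.14]{KF}. Thirdly, one can start from Moroianu's $\mathrm{Spin}^c$ Killing spinor \cite{Mo}, which Gil-Garc\'{\i}a/Shahbazi \cite{GS} have recently constructed without the cone by means of spinorial forms. It then remains to compute the curvature of the auxiliary line bundle, usually through the Ricci form of the cone or of the transversal K\"ahler metric, and to pass from the $\mathrm{Spin}^c$ structure to the spin structure. For related spinor equations on $\eta$-Einstein manifolds see \cite{GH} and \cite{Im}.

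We keep the line bundle of Friedrich/Kath and Kim/Friedrich, as well as their plan of proving it flat, but we compute no component of the Riemann tensor. We describe the bundle as the space $L$ of spinors annihilated by the $i$-eigenvectors of the structure tensor $\phi$. One differentiation of this condition shows that the relevant connection preserves $L$ (Lemma 2.1). Its curvature $\oR$ satisfies
\[
2\sum_{u}E_u\cdot\oR(E_u,X)\psi=\big\{\Ric(X)-(2m-\nu)X-\nu\,\eta(X)\xi\big\}\cdot\psi ,\qquad\psi\in L,
\]
where $\nu$ is a real parameter of the connection. In a line bundle the left hand side vanishes only if $\oR$ does (Lemma 1.2). So the assumption on the Ricci tensor is exactly the flatness of $L$ (Theorem 2.4). The proof takes place in the spinor bundle of the given metric, and it uses no cone, deformation, transversal geometry or $\mathrm{Spin}^c$ structure.

Contracting the spinorial curvature is a classical way of deriving necessary conditions. Hitchin \cite{Hi} showed in this way that a parallel spinor forces $\Ric=0$, and Moroianu \cite{Mo} related the Ricci tensor to the auxiliary curvature of a $\mathrm{Spin}^c$ structure. Moreover, Lemma 2.1 is the counterpart in the spinor bundle of Moroianu's Killing spinor. The simplification offered here lies in the direct proof of that lemma and in the use of the contraction as a sufficient condition.

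\section{Line bundles of spinors}

Let $(M^n,g)$ be a connected Riemannian spin manifold of dimension $n=2m+1$, and let $E_1,\dots,E_n$ denote any local orthonormal frame. The spinor bundle $\Sigma$ has complex rank $2^m$. It carries a hermitian product with real part $(\,,\,)$ and a metric connection $\nabla$, for which the Clifford multiplication is parallel. We extend $g$ and the Clifford multiplication complex bilinearly, so that $X\cdot Y+Y\cdot X=-2g(X,Y)$ also holds for complex vectors. Real vectors act as skew-hermitian operators, and therefore
\begin{equation}\label{norm}
(X\cdot\psi,Y\cdot\psi)=g(X,Y)\,|\psi|^2\qquad\text{for real }X,Y .
\end{equation}
In particular, a real vector that annihilates a non-zero spinor is zero.

The only fact we need about the curvature $R(Y,X)=[\nabla_Y,\nabla_X]-\nabla_{[Y,X]}$ is the following formula, valid on every spin manifold (see \cite[(1.13)]{BFGK}):
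\begin{equation}\label{ricci}
2\sum_{u}E_u\cdot R(E_u,X)\psi=\Ric(X)\cdot\psi .
\end{equation}
To recall why it holds, insert $R(E_u,X)\psi=\frac14\sum_{v,w}g(R(E_u,X)E_v,E_w)E_v\cdot E_w\cdot\psi$. The terms with distinct $u,v,w$ cancel by the first Bianchi identity, while those with $u=v$ and those with $u=w$ each contribute $\frac12\Ric(X)\cdot\psi$.

The first lemma is the standard description of pure spinors.

{\bf Lemma 1.1.} (see \cite[Chapter IV, \S 9]{LM}) {\it Let $H\subset TM\otimes\mathbb C$ be a subbundle of rank $m$ on which $g$ vanishes. Then
\[
L=\{\psi\in\Sigma:\ Z\cdot\psi=0\ \text{ for all }Z\in H\}
\]
is a complex line bundle.}

{\it Proof.} Choose a local frame $Z_1,\dots,Z_m$ of $H$ with $g(Z_j,\overline Z_k)=\frac12\delta_{jk}$. Let $K_j$ be the common kernel of $Z_1,\dots,Z_j$, with $K_0=\Sigma$. Both $Z_j$ and $\overline Z_j$ anticommute with $Z_1,\dots,Z_{j-1}$, so they act on $K_{j-1}$. Since $Z_j\cdot Z_j=0$ and $Z_j\cdot\overline Z_j+\overline Z_j\cdot Z_j=-1$, the kernel of $Z_j$ on $K_{j-1}$ equals its image. Hence $\dim K_j=\frac12\dim K_{j-1}$, and $L=K_m$ has dimension one at every point. \QED

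{\bf Lemma 1.2.} {\it Let $\oR$ be the curvature of a metric connection in a complex line bundle $L\subset\Sigma$. If $\sum_u E_u\cdot\oR(E_u,X)\psi=0$ for all $X\in TM$ and $\psi\in L$, then $\oR=0$.}

{\it Proof.} We have $\oR=iF$ for a real 2-form $F$. The real vector $\sum_u F(E_u,X)E_u$ annihilates $L$, so it vanishes by (\ref{norm}). \QED

\section{WK-spinors on Sasakian manifolds}

{\bf Definition.} A {\it Sasakian structure} on $(M^{2m+1},g)$ consists of a unit vector field $\xi$, its dual 1-form $\eta$ and a skew-symmetric endomorphism $\phi$ of $TM$ such that
\[
\phi\xi=0,\qquad \phi^2X=-X+\eta(X)\xi,\qquad(\nabla_X\phi)Y=g(X,Y)\xi-\eta(Y)X .
\]

Differentiating $\phi\xi=0$ gives $\phi(\nabla_X\xi+\phi X)=0$. Both summands are orthogonal to $\xi$, so $\nabla_X\xi=-\phi X$, and
\begin{equation}\label{deta}
d\eta(Y,X)=g(\nabla_Y\xi,X)-g(\nabla_X\xi,Y)=2g(Y,\phi X).
\end{equation}

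From now on $M$ is a connected Sasakian spin manifold, and
\[
H:=\ker(\phi-i)\subset TM\otimes\mathbb C .
\]
This bundle has rank $m$, since $\phi$ is a complex structure on $\xi^\perp$. As $\phi$ is skew-symmetric, $g$ and $\eta$ vanish on $H$. Let $L$ be the line bundle of Lemma 1.1. The vector $\xi$ anticommutes with $H$, so it acts on $L$, with square $-1$. Furthermore, $\phi^3=-\phi$ shows that $\phi^2X+i\phi X\in H$ for every $X$. Thus there is a constant sign $\sigma=\pm1$ such that
\begin{equation}\label{alg}
\xi\cdot\psi=\sigma i\,\psi,\qquad i\,\phi X\cdot\psi=\{X-\eta(X)\xi\}\cdot\psi\qquad\text{for all }\psi\in L .
\end{equation}

{\bf Lemma 2.1.} {\it If $\psi$ is a section of $L$, then so is $\nabla_X\psi-\frac\sigma2X\cdot\psi$.}

{\it Proof.} Let $Z$ be a local section of $H$. Differentiating $\phi Z=iZ$ gives $(\phi-i)\nabla_XZ=-g(X,Z)\xi$, that is, $\nabla_XZ+ig(X,Z)\xi\in H$. Differentiating $Z\cdot\psi=0$ we therefore obtain
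\[
Z\cdot\nabla_X\psi=-(\nabla_XZ)\cdot\psi=ig(X,Z)\,\xi\cdot\psi=-\sigma g(X,Z)\psi=\frac\sigma2\,Z\cdot X\cdot\psi .
\]
So $Z$ annihilates $\nabla_X\psi-\frac\sigma2X\cdot\psi$. \QED

We can now state the theorem of Kim and Friedrich.

{\bf Theorem 2.2.} {\it Let $(M^{2m+1},\phi,\xi,\eta,g)$, $m\ge2$, be a simply connected Sasakian spin manifold whose Ricci tensor is given by (\ref{hyp}). Then $M$ admits a WK-spinor that is not a Killing spinor.}

The proof has two steps. Both concern the equation
\begin{equation}\label{qK}
\nabla_X\psi=\frac\sigma4\,\{2X-\nu\,\eta(X)\xi\}\cdot\psi\qquad(\nu\in\mathbb R),
\end{equation}
whose non-trivial solutions are the Sasakian quasi-Killing spinors of type $(\frac\sigma2,-\frac{\sigma\nu}4)$ in the terminology of \cite{KF}, and the $\eta$-Einstein condition
\begin{equation}\label{etaE}
\Ric=(2m-\nu)\,g+\nu\,\eta\otimes\eta .
\end{equation}
The hypothesis (\ref{hyp}) is the case $\nu=\frac{2m^2-m-2}{m-1}$ of (\ref{etaE}). Lemma 2.3 identifies (\ref{qK}) with the WK-equation for this value, and Theorem 2.4 supplies a solution.

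{\bf Lemma 2.3.} {\it Assume (\ref{hyp}), where $m\ge2$, and let $\nu=\frac{2m^2-m-2}{m-1}$. Then every non-trivial solution of (\ref{qK}) is a WK-spinor with WK-number $\lambda=-\sigma\frac{m(2m-1)}{4(m-1)}$, and it is not a Killing spinor.}

{\it Proof.} The trace of (\ref{hyp}) is $S=\frac{2m}{m-1}$, so $G=-2g+\nu\,\eta\otimes\eta$. Hence (\ref{qK}) reads
\begin{equation}\label{G}
\nabla_X\psi=-\frac\sigma4\,G(X)\cdot\psi ,
\end{equation}
which is (\ref{WK}) with $\lambda=-\frac\sigma8(n-2)S$. Suppose that also $\nabla_X\psi=\mu X\cdot\psi$ for some $\mu\in\mathbb C$ and all $X$. Taking $X\perp\xi$ gives $\mu=\frac\sigma2$, and then $X=\xi$ gives $\nu=0$. But $\nu>0$ for $m\ge2$. \QED

{\bf Theorem 2.4.} {\it Let $M^{2m+1}$, $m\ge1$, be a simply connected Sasakian spin manifold and let $\nu\in\mathbb R$. Equation (\ref{qK}) has a non-trivial solution $\psi\in\Gamma(L)$ if and only if (\ref{etaE}) holds.}

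{\it Proof.} Consider the connection
\[
\onabla_X\psi:=\nabla_X\psi-\frac\sigma2\,X\cdot\psi+\frac{i\nu}4\,\eta(X)\psi
\]
in $\Sigma$. It is metric, because both added terms are skew-hermitian. It preserves $L$ by Lemma 2.1, and by (\ref{alg}) a section of $L$ is $\onabla$-parallel exactly when it solves (\ref{qK}). The Clifford multiplication is parallel and the last term is a scalar, so the curvature is
\[
\oR(Y,X)\psi=R(Y,X)\psi+\frac14\,(Y\cdot X-X\cdot Y)\cdot\psi+\frac{i\nu}4\,d\eta(Y,X)\psi .
\]
We contract the three terms by means of (\ref{ricci}), the relation
\[
\sum_uE_u\cdot(E_u\cdot X-X\cdot E_u)=-nX-(n-2)X=-4mX
\]
and (\ref{deta}), respectively. For $\psi\in L$ the result, combined with (\ref{alg}), is
\begin{equation}\label{key}
\begin{aligned}
2\sum_uE_u\cdot\oR(E_u,X)\psi&=\{\Ric(X)-2mX+i\nu\,\phi X\}\cdot\psi\\
&=\{\Ric(X)-(2m-\nu)X-\nu\,\eta(X)\xi\}\cdot\psi .
\end{aligned}
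\end{equation}
If (\ref{etaE}) holds, then $(L,\onabla)$ is flat by Lemma 1.2. Since $M$ is simply connected, $L$ has a non-trivial parallel section. Conversely, such a section has no zeros and is annihilated by $\oR$, so (\ref{key}) and (\ref{norm}) imply (\ref{etaE}). \QED

This completes the proof of Theorem 2.2. The solution of the Einstein-Dirac equation can be read off from (\ref{G}).

{\bf Corollary 2.5.} {\it Every manifold as in Theorem 2.2 carries a non-trivial solution of the Einstein-Dirac equation.}

{\it Proof.} The spinor $\psi$ just constructed is parallel for a metric connection, so we may normalize it by $|\psi|^2\equiv8$. Since $G$ is symmetric with trace $-\frac{n-2}2S$, equations (\ref{G}) and (\ref{norm}) give
\[
D\psi=\frac\sigma4\,\mathrm{Tr}(G)\,\psi=\lambda\psi,\qquad T_\psi=\frac\sigma2\,|\psi|^2G=4\sigma G .
\]
Thus $G=\frac\sigma4T_\psi$. \QED

{\bf Remark 1.} Theorem 2.4 contains all three cases of \cite[Theorem 6.9]{KF}. Indeed, it also applies to the Sasakian structure $(-\phi,-\xi,-\eta)$, for which (\ref{etaE}) is the same condition. Denote the corresponding line bundle and sign by $L'$ and $\sigma'$. For a unit vector $E\perp\xi$ the product $E\cdot\phi E$ acts as $i$ on $L$ and as $-i$ on $L'$, by (\ref{alg}). In the convention of \cite{KF} the volume element $E_1\cdot\phi E_1\cdots E_m\cdot\phi E_m\cdot\xi$ of an adapted frame acts as $i(-i)^m$. Hence $\sigma=(-1)^m$ and $\sigma'=-1$, and $L$, $L'$ are the bundles called $\Sigma_0$, $\Sigma_m$ there. In particular, Theorem 2.2 holds with two linearly independent WK-spinors. For $\nu=0$ one recovers the two Killing spinors of Friedrich/Kath on a simply connected Sasakian-Einstein spin manifold.

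{\bf Remark 2.} Simple connectivity was used only to make the holonomy $\pi_1(M)\to U(1)$ of the flat bundle $L$ trivial. As $U(1)$ is abelian, the condition $H_1(M;\mathbb Z)=0$ suffices in Theorems 2.2 and 2.4.

\section{References}

\begingroup
\renewcommand{\section}[2]{}
\small
\begin{thebibliography}{99}
\bibitem{Ba} C. B\"ar, Real Killing spinors and holonomy, Comm. Math. Phys. 154 (1993), 509--521.
\bibitem{BFGK} H. Baum, Th. Friedrich, R. Grunewald, I. Kath, Twistors and Killing spinors on Riemannian manifolds, Teubner, Leipzig/Stuttgart 1991.
\bibitem{BGM} C.P. Boyer, K. Galicki, P. Matzeu, On eta-Einstein Sasakian geometry, Comm. Math. Phys. 262 (2006), 177--208.
\bibitem{FK1} Th. Friedrich, I. Kath, Einstein manifolds of dimension five with small first eigenvalue of the Dirac operator, J. Diff. Geom. 29 (1989), 263--279.
\bibitem{FK2} Th. Friedrich, I. Kath, 7-dimensional compact Riemannian manifolds with Killing spinors, Comm. Math. Phys. 133 (1990), 543--561.
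\bibitem{GS} A. Gil-Garc\'{\i}a, C.S. Shahbazi, Sasakian manifolds and spin-c Killing spinors, arXiv:2606.11168.
\bibitem{GH} N. Ginoux, G. Habib, Geometric aspects of transversal Killing spinors on Riemannian flows, arXiv:0809.2679.
\bibitem{Hi} N. Hitchin, Harmonic spinors, Adv. Math. 14 (1974), 1--55.
\bibitem{Im} N. Imada, Generalized Killing spinors associated with the Ricci tensor, arXiv:2605.20694.
\bibitem{KF} E.C. Kim, Th. Friedrich, The Einstein-Dirac equation on Riemannian spin manifolds, J. Geom. Phys. 33 (2000), 128--172. Statement numbers refer to the preprint arXiv:math/9905095.
\bibitem{LM} H.B. Lawson, M.-L. Michelsohn, Spin geometry, Princeton University Press, Princeton 1989.
\bibitem{Mo} A. Moroianu, Parallel and Killing spinors on $\mathrm{Spin}^c$ manifolds, Comm. Math. Phys. 187 (1997), 417--427.
\bibitem{Ta} S. Tanno, The topology of contact Riemannian manifolds, Illinois J. Math. 12 (1968), 700--717.
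\end{thebibliography}
\endgroup

\end{document}
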